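\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Exact sampling for the multiserver-job queue\\ and other min-max-plus networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Starting from the batch upper bound of Baccelli and Foss (2004), we construct a
dominating queue that can be simulated backwards in time. We use it to sample
exactly the stationary workload of the \textit{first-come-first-served} (FCFS)
multiserver-job queue, with renewal arrivals and independent and identically
distributed (iid) jobs, at every load $\rho<1$. For such input this answers a
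question of Baccelli, Olliaro, Ajmone Marsan and Marin (2026). The expected
running time is finite if service times have a finite second moment. With
Poisson arrivals and a known bound $\rho\le1-\epsilon$, it is polynomial in the
number of servers, in $1/\epsilon$ and in the coefficient of variation of the
service time. More generally, the algorithm applies to every stable network
whose workload recursion is built from minima, maxima and the addition of
service times, provided that interarrival times are not constant. To show this
we prove that such a network has a unique stationary distribution and that its
trajectories coalesce in finite time, even if it never empties.
\end{abstract}

\section{Introduction}

An \textit{exact} (or \textit{perfect}) sampler for a queueing model is an
algorithm that stops in finite time and returns a state having precisely the
stationary distribution. Most such algorithms rest on the \textit{coupling from
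the past} method of Propp and Wilson \cite{PW}. On an unbounded state space one
uses its dominated version \cite{KM}. This requires a stable upper bound that can
be simulated backwards in time, and a proof that the trajectories below that
bound eventually meet. In this paper we supply both for the FCFS
\textit{multiserver-job} queue, a basic model of a data center in which each job
holds several servers at once \cite{HB}, and for a large class of networks
containing it.

Existing samplers use an upper bound designed for the model at hand. For the
$M/G/c$ queue, Sigman \cite{Sig} and Connor and Kendall \cite{CK} assign
customers to servers at random. For the $GI/GI/c$ queue, Blanchet, Dong and Pei
\cite{BDP} use a system with vacations. Blanchet, Pei and Sigman \cite{BPS} use
random assignment, and also treat fork-join queues with light tails. Both
$GI/GI/c$ algorithms have finite expected running time under moments of order
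slightly above two. Blanchet and Chen \cite{BC} treat generalized Jackson
networks with light tails, and Bouillard and Gaujal \cite{BG} treat bounded
Petri nets.

These constructions do not cover multiserver jobs. Servers stay idle while the
job at the head of the line waits for enough of them, so the stability threshold
is the limit of a subadditive process and has no general formula. Baccelli,
Olliaro, Ajmone Marsan and Marin \cite{BOAM} characterize this threshold and give
an algorithm for \textit{sub-perfect} samples, which are lower bounds on a
stationary sample. They ask whether perfect samples can be obtained
\cite[Section~2]{BOAM}. They point out that random assignment has a smaller
stability region than the queue itself, and they leave open the construction of
a usable upper bound with the same stability region.

We answer this question for iid input (Propositions~\ref{p:main}, \ref{p:msj} and
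\ref{p:const}). Our upper bound is a rounded version of the batch queue that
Baccelli and Foss \cite{BF04} introduced to study moments. The rounding makes it
skip-free, and a Bernoulli factory then lets us simulate it backwards without
knowing the law of its increments. Coalescence is the harder step. It is known
for open $(\max,+)$-linear systems (see \cite{Mai}), while the limit theory for
general monotone homogeneous maps assumes a loss of memory property \cite{Mer}.
We prove by an entropy argument that it holds in every stable min-max-plus
network with non-constant interarrival times. We also give a polynomial bound on
the coalescence time when the interarrival law has a uniform component
(Proposition~\ref{p:poly}), and we show how the method extends to general
monotone-separable networks.

\section{The FCFS multiserver-job model}\label{s:msj}

There are $c$ identical servers and one line. Job $n$ needs
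$\alpha_n\in\{1,\ldots,c\}$ servers simultaneously for a time $S_n$. It starts
when it is at the head of the line and that many servers are free. The pairs
$(\alpha_n,S_n)$ are iid, with any dependence between $\alpha_n$ and $S_n$. The
interarrival times $T_n$, between jobs $n$ and $n+1$, are iid and independent of
the jobs.

For $w\in\mathbb{R}^c$ let $w_{(1)}\le\cdots\le w_{(c)}$ be its ordered
coordinates, and let $\mathcal{R}$ sort a vector. Put
\begin{equation}\label{e:msj}
F_{(\alpha,S)}(w)=\mathcal{R}\bigl(\underbrace{w_{(\alpha)}+S,\ldots,
w_{(\alpha)}+S}_{\alpha\text{ times}},\,w_{(\alpha+1)},\ldots,w_{(c)}\bigr).
\end{equation}
With $\zeta_n=(\alpha_n,S_n)$ and $\one=(1,\ldots,1)$, the workload vector found
by job $n$ satisfies \cite{BOAM}
\begin{equation}\label{e:rec}
W_{n+1}=\bigl(F_{\zeta_n}(W_n)-T_n\one\bigr)^+,
\end{equation}
where the positive part is taken coordinatewise. The delay of job $n$ is the
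$\alpha_n$-th smallest coordinate of $W_n$. The case $\alpha\equiv1$ is the
$GI/GI/c$ queue. Our aim is to sample from the stationary distribution $\pi$ of
the Markov chain (\ref{e:rec}).

\section{The min-max-plus model}\label{s:model}

We study (\ref{e:rec}) on $\mathbb{R}_+^d$ for a more general $F$. The
\textit{mark} $\zeta$ of a customer consists of a type, taken from a finite set,
and $p\ge1$ nonnegative service times $S(1),\ldots,S(p)$, with any joint
distribution. We call the network \textit{min-max-plus} if each coordinate of
$F_\zeta(w)$ is obtained by finitely many minima and maxima from terms
\begin{equation}\label{e:term}
w(j)+\sum_{l\in I}S(l),\qquad 1\le j\le d,\quad I\subseteq\{1,\ldots,p\},
\end{equation}
by a formula that depends only on the type. We write $\sigma=\sum_lS(l)$.
Throughout, the marks and the interarrival times are two independent iid
sequences, with $0<E(\sigma)<\infty$ and $0<E(T)<\infty$.

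Order statistics can be written with minima and maxima, so (\ref{e:msj}) is of
this form with $d=c$ and $p=1$. So are tandem lines with finite buffers. Another
example is a fork-join queue with cancellation. A job sends tasks to a set of
servers, and the remaining tasks are removed once $k$ of them have finished. If
$t$ is the $k$-th smallest of the numbers $w(i)+S(i)$ over that set, then
$F_\zeta(w)(i)=\min\{w(i)+S(i),\max\{w(i),t\}\}$ on the set, and the other
coordinates are unchanged. The case $k=1$ is redundancy with cancellation on
completion.

A \textit{word} $x$ is a finite sequence of pairs $(\zeta_j,T_j)$,
$1\le j\le n$, listed in order of arrival, and $xy$ is $x$ followed by $y$. Let
$\Phi_x(w)$ be the result of running (\ref{e:rec}) through $x$ from $w$. Put
\[
T(x)=\sum_jT_j,\qquad \sigma(x)=\sum_j\sigma_j,\qquad
Z(x)=\max_i\,(F_{\zeta_n}\circ\cdots\circ F_{\zeta_1})(\zero)(i).
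\]
Thus $Z(x)$ is the time needed to serve the customers of $x$ if all of them are
present at time $0$. For an iid word of length $n$ we write $\Phi_n$ and $Z_n$.
Vectors are compared coordinatewise, and $\|\cdot\|$ is the maximum norm.

\begin{lemm}\label{l:basic}
\begin{enumerate}
\item[(a)] Let $x'$ have the same marks as $x$ and interarrival times $T_j+e_j$,
where $e_j\ge0$. If $w'\le w+\eta\one$ with $\eta\ge0$, then
\[
\Phi_{x'}(w')\le\Phi_x(w)+\Bigl(\eta-\sum_je_j\Bigr)^+\one.
\]
In particular, $\Phi_x$ is nondecreasing and does not increase distances.
\item[(b)] $Z(xy)\le Z(x)+Z(y)$ and $0\le Z(x)\le\sigma(x)$.
\item[(c)] For $z\ge0$, $\ \Phi_x(z\one)\le\bigl((z-T(x))^++Z(x)\bigr)\one$.
\end{enumerate}
\end{lemm}

\begin{proof}
Each $F_\zeta$ is nondecreasing and satisfies $F_\zeta(w+t\one)=F_\zeta(w)+t\one$
and $\zero\le F_\zeta(\zero)\le\sigma\one$. This gives (b). Together with
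$(s+t)^+\le s^++t^+$ it gives (a) for one customer, and (a) follows by induction.
For (c), raise $z$ to $z'=\max\{z,T(x)\}$. Starting from $z'\one$ no coordinate
becomes negative, so the positive parts have no effect and
$\Phi_x(z'\one)=(z'-T(x))\one+(F_{\zeta_n}\circ\cdots\circ F_{\zeta_1})(\zero)$.
\end{proof}

By (b) and the subadditive ergodic theorem, $Z_n/n$ converges almost surely and
in $L^1$ to $\gamma=\inf_nE(Z_n)/n$. The \textit{load} is $\rho=\gamma/E(T)$, and
we call the network \textit{stable} if $\rho<1$. This is the saturation rule of
\cite{BF95}, and for (\ref{e:msj}) it is the condition in
\cite[Theorem~5.1]{BOAM}. If $\rho>1$, dropping the positive parts in
(\ref{e:rec}) shows that $\|W_n\|\to\infty$, so no stationary distribution exists.

\section{Simulating exactly from the stationary distribution}\label{s:sim}

We work with exact real arithmetic. We assume that we can draw $\zeta$ and $T$,
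that $E(\sigma)$ is known, and that we can draw a mark from the size-biased law
$\sigma\,P(d\zeta)/E(\sigma)$. The cost $\tau$ of the algorithm is the number of
customers generated plus the number of evaluations of a map $F_\zeta$.

\subsection{A skip-free dominating queue}\label{s:dom}

Fix an integer $L\ge1$ and numbers $\theta,u>0$. A \textit{block} is a word of
length $L$, and $\nu$ is the law of an iid block. For a block $\xi$ define
\[
X(\xi)=Z(\xi)-\min\{T(\xi),\theta\},\qquad
A(\xi)=\bigl\lceil(1+X(\xi)/u)^+\bigr\rceil .
\]
Then $A$ is a nonnegative integer, and
\begin{equation}\label{e:A}
1+X/u\ \le\ A\ \le\ (2+X/u)^+\ \le\ 2+\sigma(\xi)/u.
\end{equation}
Put $m=E(A)$. We call $(L,\theta,u)$ \textit{admissible} if $m\le1/2$. The next
lemma is a rounded form of the bound in \cite[Section~2.5]{BF04}.

\begin{lemm}\label{l:dom}
For every block $\xi$ and integer $q\ge0$,
\begin{equation}\label{e:dom}
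\Phi_\xi\bigl((\theta+qu)\one\bigr)\le\bigl(\theta+(q+A(\xi)-1)^+u\bigr)\one .
\end{equation}
Admissible parameters exist if and only if $\rho<1$.
\end{lemm}

\begin{proof}
We have $(\theta+qu-T(\xi))^++Z(\xi)\le\theta+qu+X(\xi)$, so (\ref{e:dom})
follows from Lemma~\ref{l:basic}(c) and (\ref{e:A}). If $\rho<1$, take
$\theta=LE(T)$ and $u=L(E(T)-\gamma)/2$. Then $X/u\to-2$ in $L^1$ as
$L\to\infty$, and hence $m\le E(2+X/u)^+\to0$. Conversely, $m\le1/2$ implies
$E(X)<0$, so that $L\gamma\le E(Z_L)<LE(T)$.
\end{proof}

From now on the parameters are admissible. They are chosen once, before any
sampling. If the distribution functions of the input are available, they can be
found by a finite search that needs no knowledge of $\gamma$
(Section~\ref{a:steps}). For the multiserver-job queue we also give them in closed
form (Proposition~\ref{p:msj}).

For a sequence of blocks $\xi_1\cdots\xi_n$ let $h_k=\sum_{j\le k}(A(\xi_j)-1)$,
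with $h_0=0$. Call the sequence a \textit{meander} if $h_k\ge0$ for all $k\le n$;
the empty sequence is a meander. Call it a \textit{descent} if $h_k\ge0$ for
$k<n$ and $h_n=-1$. Since $h_k$ goes down by at most one at a time, every finite
sequence of blocks splits uniquely into descents followed by a meander. A
\textit{random descent} is obtained by drawing iid blocks until $h_k=-1$. It has
$1/(1-m)\le2$ blocks on average.

Running the recursion $q\mapsto(q+A-1)^+$ through $\xi_j\cdots\xi_n$ gives
\[
\max\Bigl\{q+h_n-h_{j-1},\ \max_{j\le k\le n}(h_n-h_k)\Bigr\}.
\]
Therefore, if $D$ is a descent or a nonempty final sequence of blocks of a
descent, then
\begin{equation}\label{e:descent}
\Phi_D\bigl((\theta+qu)\one\bigr)\le\bigl(\theta+(q-1)^+u\bigr)\one .
\end{equation}
In particular, every descent maps the box $[0,\theta]^d$ into itself.

\subsection{Generating the input backwards in time}\label{s:back}

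We generate the past one descent at a time. The only piece with a special law is
the most recent one, which we call the \textit{head} $H$. It is built as follows.
\begin{enumerate}
\item Draw $K$ with $P(K=k)=(1-m)m^k$, $k\ge0$.
\item Starting from the empty word, repeat the following $K$ times
independently. Append a block $\xi$ with law $A(\xi)\nu(d\xi)/m$. Draw $J$
uniformly from $\{0,\ldots,A(\xi)-1\}$, and append $J$ independent random
descents.
\end{enumerate}
This is a path form of the classical ladder decomposition behind the
Pollaczek--Khinchine formula (see \cite{Asm}). Section~\ref{a:steps} shows how to
carry out both steps without knowing $m$.

\begin{lemm}\label{l:past}
Let $D_1,D_2,\ldots$ be independent random descents, independent of $H$. Then the
blocks of the left-infinite word $\cdots D_3D_2D_1H$ are iid with law $\nu$.
\end{lemm}

\begin{proof}
On sequences of $\ell$ blocks we take densities with respect to $\nu^\ell$. A
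random descent has density $1$ on the set of descents. A nonempty sequence with
first block $\xi$ is a meander exactly when its remainder consists of at most
$A(\xi)-1$ descents followed by a meander. By induction, each meander arises in
exactly one way from Steps 1 and 2. If it arises with $K=k$ and with appended
blocks $\xi_1,\ldots,\xi_k$, its density is
\[
(1-m)m^k\prod_{i=1}^k\frac{A(\xi_i)}{m}\cdot\frac1{A(\xi_i)}=1-m .
\]
Hence $D_r\cdots D_1H$ has density $1-m$ on the set $\mathcal{E}_r$ of sequences
made of $r$ descents and a meander.

Now cut an infinite iid sequence of blocks into successive descents. Let $v_n$ be
the probability that there is a cut after exactly $n$ blocks, with $v_0=1$. A
descent has a single block with probability $P(A=0)\ge1/2$, so $v_n\to1-m$ by the
renewal theorem. Within the first $n$ blocks, consider the last $r$ complete
descents, if there are that many, together with the meander after them. This
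sequence has density $v_{n-\ell}$ on the members of $\mathcal{E}_r$ with
$\ell\le n$ blocks. By Scheff\'e's lemma its law converges in total variation to
that of $D_r\cdots D_1H$. The last $r$ of the first $n$ blocks are iid with law
$\nu$, so the same is true of the last $r$ blocks of $D_r\cdots D_1H$. This holds
for every $r$.
\end{proof}

\subsection{The algorithm}\label{s:alg}

We run an upper and a lower bounding process, and go further back until they
meet. This is the sandwiching and back-off scheme used for multi-server queues in
\cite{CK,BDP,BPS}.

\begin{enumerate}
\item Generate the head $H$. Set $r=0$ and $\ell=1$.
\item Keeping the descents already generated, add new ones, increasing $r$, until
$D_r\cdots D_1$ has at least $\ell$ blocks.
\item Run (\ref{e:rec}) through $D_r\cdots D_1$, once from $\zero$ and once from
$\theta\one$. If the results differ, set $\ell$ to twice the number of blocks in
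$D_r\cdots D_1$ and return to Step 2.
\item Run (\ref{e:rec}) through $H$ from the common result, and output the final
state.
\end{enumerate}

The following is our main result. It is proved in Section~\ref{a:proofs}, using
the coalescence property of Section~\ref{s:coal}.

\begin{prop}\label{p:main}
Consider a min-max-plus network with $\rho<1$ in which $T$ is not almost surely
constant. The chain (\ref{e:rec}) has a unique stationary distribution $\pi$, and
converges to it in total variation from every initial state. The algorithm stops
almost surely, and its output has distribution $\pi$. If $E(\sigma^2)<\infty$,
then $E(\tau)<\infty$.
\end{prop}

\subsection{Polynomial running time}\label{s:poly}

Waiting for a system with many servers to empty can take exponential time. The
next two results show that, for smooth arrivals, the bounding processes meet in
polynomial time. The constants in $O(\cdot)$ are absolute, and the proofs are in
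Section~\ref{a:proofs}.

\begin{prop}\label{p:poly}
Consider a min-max-plus network with $\rho<1$ and $E(\sigma^2)<\infty$. Suppose
that the law of $T$ is at least $\beta$ times the uniform law on some interval of
length $h$, where $\beta,h>0$. Put $\Gamma=h+\theta+uE(A^2)$. Then
\[
E(\tau)=O\left(\frac{L^2E(\sigma)}{u}+LE(A^2)
+p\Bigl(L+\frac{d^2\Gamma^2}{\beta h^2}\Bigr)^2\right).
\]
\end{prop}

\begin{prop}\label{p:msj}
Consider the multiserver-job queue with $E(S^2)<\infty$, $E(T^2)<\infty$ and
$\rho\le1-\epsilon$, where $\epsilon>0$. The parameters
\[
L=\left\lceil\frac{32\,(E(S^2)+\Var(T))}{\epsilon^2E(T)^2}\right\rceil^2,\qquad
\theta=LE(T),\qquad u=\frac{\epsilon LE(T)}2
\]
are admissible. If arrivals are Poisson, then with these parameters
\[
E(\tau)=O(c^4L^4)\qquad\text{and}\qquad
\sqrt L=O\left(\frac{c^2}{\epsilon^2}\,\frac{E(S^2)}{E(S)^2}\right).
\]
\end{prop}

The degree of this polynomial is high, and we have not tried to lower it.

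\section{Why the bounding processes coalesce}\label{s:coal}

Put
\[
\chi_n=P\bigl(\Phi_n(\zero)=\Phi_n(\theta\one)\bigr).
\]
We need $\chi_n>0$ for some $n$. This is clear if $T$ is unbounded, since one long
interarrival time empties the network. If $T$ is bounded, the network may never
empty. The following lemma says that it is enough to find two inputs that put the
two corners of the box in the opposite order.

\begin{lemm}\label{l:split}
Let $y^0,y^1$ be random words, possibly dependent. Suppose that each has a fixed
length (possibly zero) and a law that is absolutely continuous with respect to
the iid law. Suppose also that, almost surely, $\sigma(y^0),\sigma(y^1)\le b$ for
a constant $b>0$, and
\begin{equation}\label{e:split}
\Phi_{y^0}(\theta\one)\le\Phi_{y^1}(\zero).
\end{equation}
Then $\chi_n>0$ for some $n$.
\end{lemm}

Condition (\ref{e:split}) is a form of the splitting condition of Dubins and
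Freedman \cite{DF}. For general monotone maps, splitting only makes trajectories
approach each other. To make them meet we use the form of the terms
(\ref{e:term}). If they never met, one coordinate would record the whole history
of choices between $y^0$ and $y^1$. That coordinate is only translated at each
step, and a translation makes no room for a new bit. The proof, in
Section~\ref{a:proofs}, makes this precise with entropy. It is in the spirit of
Ledrappier's invariance principle \cite{Led}, and it uses the randomly shifted
grids familiar from work on Bernoulli convolutions (see \cite{Var}).

\begin{prop}\label{p:coal}
If $\rho<1$ and $T$ is not almost surely constant, then $\chi_n>0$ for some $n$.
\end{prop}

\begin{proof}
Choose $a\ge0$ and $\eta>0$ with $P(T\le a)>0$ and $P(T\ge a+\eta)>0$. Give $y^0$
and $y^1$ the same $\lceil\theta/\eta\rceil$ iid marks, each conditioned on
$\sigma\le2E(\sigma)$. Condition the interarrival times of $y^0$ to be at least
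$a+\eta$, and those of $y^1$ to be at most $a$. Then (\ref{e:split}) holds by
Lemma~\ref{l:basic}(a), and Lemma~\ref{l:split} applies.
\end{proof}

\begin{rem}
Monotonicity and homogeneity alone are not enough. Take
$F(w)=\bigl(w(1),\,3+(w(1)+w(2))/2\bigr)$ and $T\in\{1,2\}$. Then $\gamma=0$, but
$(0,y)$ moves to $(0,\,y/2+3-T)$, so trajectories with different $y$ never meet.
\end{rem}

\section{The case when $T$ is constant}\label{s:const}

Proposition~\ref{p:main} can fail for constant $T$. If
$F(w)=\bigl(w(1),\min\{w(2)+1,w(1)+2\}\bigr)$ and $T=1$, then $\gamma=0$ and every
state $(0,y)$ with $0\le y\le1$ is fixed. This does not happen in the
multiserver-job queue.

\begin{prop}\label{p:const}
For the multiserver-job queue with $\rho<1$, the conclusions of
Proposition~\ref{p:main} also hold when $T$ is constant.
\end{prop}

\begin{proof}
The proof of Proposition~\ref{p:main} uses the assumption on $T$ only to obtain
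$\chi_n>0$. Scale time so that $T=1$. We will specify a pattern of jobs with
bounded service times, every initial segment of which has positive probability,
such that one of the following holds uniformly over the inputs that follow the
pattern.
\begin{enumerate}
\item[(i)] Starting from $\zero$, the delays tend to infinity.
\item[(ii)] Starting from $\theta\one$, the delays are zero from some fixed job
onwards.
\end{enumerate}
Either is enough. Every coordinate of $W_{n+1}$ is at least the delay of job $n$
minus one. So in case (i), Lemma~\ref{l:split} applies with $y^0$ empty and $y^1$
a long segment of the pattern. In case (ii) the delays from $\zero$ also vanish.
Once the earlier jobs have left, both trajectories list the same residual service
times, so $\chi_n>0$.

Let $k(\alpha)=\lfloor c/\alpha\rfloor$, and suppose first that
$P(S\ne k(\alpha))>0$. Use jobs with one fixed demand $\alpha$ and with $S$ in an
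interval $[s,s']$ not containing $k=k(\alpha)$. These jobs see an ordinary FCFS
queue with $k$ servers. Their delays therefore satisfy
\[
\Delta_n+s-k\le\Delta_{n+k}\le(\Delta_n+s'-k)^+ .
\]
This gives (i) if $s>k$, and (ii) if $s'<k$.

Now suppose that $S=k(\alpha)$ almost surely. If $k(\alpha)$ were a constant $k$,
then any $k$ jobs would fit together and no $k+1$ would, which gives $\rho=1$. So
there are possible demands $\alpha',\alpha''$ with
$k'=k(\alpha')>k''=k(\alpha'')$. Alternate one $\alpha'$-job with $k'k''+1$ jobs
of demand $\alpha''$. The first and last jobs of such a run start at least
$k'k''$ apart, so two $\alpha'$-jobs are never in service together.

If $\alpha'+k''\alpha''>c$, then at most $k''$ jobs are in service at any time.
The average service time over a period exceeds $k''$, so (i) holds. If
$\alpha'+k''\alpha''\le c$, then the $\alpha'$-jobs delay nobody, and the
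$\alpha''$-jobs see a queue with $k''$ servers and service time $k''$. Let
$\Delta$ be the delay of an $\alpha''$-job. The $\alpha''$-job that is $k''$
places after it has delay at most $\Delta$, and at most $(\Delta-1)^+$ if an
$\alpha'$-job arrives between the two. So (ii) holds.
\end{proof}

\section{Monotone-separable networks}\label{s:ms}

When the network can empty, a finite-dimensional state is not needed. Let
customers arrive at times $t_n$, with $t_{n+1}-t_n=T_n$. Let $X_{[j,n]}$ be the
time of last activity in an initially empty network fed only by customers
$j,\ldots,n$. The network is \textit{monotone-separable} \cite{BF95,BF04} if
$X_{[j,n]}$ is at least $t_n$, is nondecreasing in the arrival times, commutes
with a common shift of them, and equals $X_{[l+1,n]}$ whenever
$X_{[j,l]}\le t_{l+1}$.

We keep the iid and simulation assumptions made above. Now $\sigma$ is any bound,
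depending on the mark, on the time needed to serve one customer alone, and $Z(x)$
is the time of last activity when all customers of $x$ arrive at time $0$.
Lemma~\ref{l:basic}(b) still holds, and $X_{[j,n]}$ is nondecreasing as $j$
decreases \cite[Lemmas~1 and 2]{BF04}. The stationary clearing time found by
customer $0$ is $\lim_{j\to-\infty}(X_{[j,-1]}-t_0)^+$.

\begin{prop}
Consider a monotone-separable network in which $\rho<1$, $T$ is unbounded and
$E(\sigma^2)<\infty$. Admissible parameters exist. Given such parameters, the
stationary clearing time can be sampled exactly by generating a number of
customers that has finite mean.
\end{prop}

\begin{proof}
Fix $j$, and put $w_j=0$ and $w_n=(X_{[j,n-1]}-t_n)^+$ for $n>j$. Let $x$ consist
of customers $n,\ldots,n'-1$. Postponing all their arrivals to time
$\max\{t_n+w_n,t_{n'}\}$ and using separability gives
\[
w_{n'}\le(w_n-T(x))^++Z(x).
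\]
This replaces Lemma~\ref{l:basic}(c), so Sections~\ref{s:dom} and \ref{s:back}
apply to $w_n$. Generate $H$, and then descents up to the first $D_r$ whose first
customer has $T\ge\theta+\sigma$. The index $r$ is geometric. Let $j$ be the start
of $D_r$ or of any earlier descent. By (\ref{e:descent}), the first customer of
$D_r$ finds $w\le\theta$, so the next customer finds $w=0$. By separability, $w_0$
is the same for all such $j$. It therefore equals the limit, and it is found by
running the network from empty through $D_r\cdots D_1H$. The cost is finite by
Wald's identity and (\ref{e:headcost}) below.
\end{proof}

\appendix
\section{Appendices}

\subsection{Details of the algorithm in Section~\ref{s:sim}}\label{a:steps}

\paragraph{Generating the head.}
Put $C=2+LE(\sigma)/u$. A \textit{trial} is the following experiment. With
probability $2/C$, draw an iid block $\xi$. Otherwise draw a block in which one
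uniformly chosen mark is size-biased. The block then has density
$(2+\sigma(\xi)/u)/C$ with respect to $\nu$. Accept it with probability
$A(\xi)/(2+\sigma(\xi)/u)$, which is at most one by (\ref{e:A}). A trial costs
$O(L)$ and succeeds with probability $m/C$. An accepted block has law
$A(\xi)\nu(d\xi)/m$, as Step 2 of Section~\ref{s:back} requires.

For Step 1 we need coins with success probability $m$. We obtain them from a
Bernoulli factory, a device whose use in steady-state simulation goes back to
\cite{AGT}. Huber \cite[Theorem~1]{Hub} gives an algorithm with the following
property. Given $C>1$, $0<\delta<1$ and iid coins with unknown success probability
$a\le(1-\delta)/C$, it returns one coin with success probability exactly $Ca$,
using at most $9.5\,C/\delta$ coins on average. We apply it to the trials, with
$\delta=1/2$, and let $K$ be the number of successes before the first failure.

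Drawing $K$ takes at most $19C\,E(K+1)\le38C$ trials on average. If $m=0$, then
$K=0$. Otherwise, drawing the $K$ accepted blocks takes $E(K)\,C/m\le2C$ fresh
trials on average. The mean number of descents in $H$ is
$E(A(A-1))/(2(1-m))\le E(A^2)$. Altogether,
\begin{equation}\label{e:headcost}
E(\text{cost of generating and running through }H)=O\bigl(LC+LE(A^2)\bigr).
\end{equation}
By (\ref{e:A}), this is finite if $E(\sigma^2)<\infty$. In all cases $H$ is
generated in almost surely finite time.

\paragraph{Finding admissible parameters.}
Suppose that we can evaluate the probabilities of intervals for $T$, and of
rectangles for the service times jointly with the type. Round each service and
interarrival time down to a multiple of $2^{-r}$, and cap it at $r$. Let $X_r$ and
$\sigma_r$ be computed from the rounded values. By (\ref{e:term}), raising service
times raises $Z$ by at most their total increase, and does not lower it. Hence,
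by (\ref{e:A}),
\[
m\le E(2+X_r/u)^++\frac Lu\bigl(E(\sigma)-E(\sigma_r)\bigr).
\]
The right side is a finite sum that we can evaluate, and it tends to
$E(2+X/u)^+$ as $r\to\infty$. This limit is continuous in $(\theta,u)$. If
$\rho<1$, it is below $1/2$ for some parameters, by the proof of
Lemma~\ref{l:dom}. So a search through integers $L,r$ and rationals $\theta,u$,
stopped when the right side is below $1/2$, terminates. The search may be very
long. It is not needed in Proposition~\ref{p:msj}.

\subsection{Proofs}\label{a:proofs}

\begin{proof}[Proof of Lemma~\ref{l:split}]
Put $M=\theta+b$. Let $z$ consist of $\lceil b/u\rceil$ independent blocks, each
conditioned on $A=0$, and let $z$ be independent of $(y^0,y^1)$. By
(\ref{e:dom}), $\Phi_z$ maps $[0,M]^d$ into $[0,\theta]^d$. Define
$G^e=\Phi_{zy^e}$ for $e=0,1$. By Lemma~\ref{l:basic} and (\ref{e:split}), these
are continuous nondecreasing maps of $[0,M]^d$ into itself, and
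\begin{equation}\label{e:order}
G^0(M\one)\le G^1(\zero).
\end{equation}
By (\ref{e:rec}) and (\ref{e:term}), for every $w$ each coordinate of $G^e(w)$
has the form
\begin{equation}\label{e:form}
s_t\qquad\text{or}\qquad w(i)+s_t .
\end{equation}
Here $(s_t)$ is a finite list of fixed length, determined by $(z,y^0,y^1)$. Each
entry is a sum of some of the service times minus a sum of some of the
interarrival times.

Let $\omega=(\omega_k)_{k\in\mathbb{Z}}$ be iid copies of $(z,y^0,y^1)$, with
associated maps $G_k^0,G_k^1$. Let $e=(e_k)_{k\in\mathbb{Z}}$ be iid fair bits,
independent of $\omega$. For $j\le k$ put
\[
G_{j,k}=G_{k-1}^{e_{k-1}}\circ\cdots\circ G_j^{e_j},\qquad
U_{j,k}=G_{j,k}(M\one).
\]
As $j\to-\infty$, $U_{j,k}$ decreases to a limit $V_k$. By continuity,
$V_k=G_{j,k}(V_j)$.

Suppose that $\chi_n=0$ for all $n$. By absolute continuity, almost surely no
finite composition of consecutive maps, with any choice of the bits, is constant
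on $[0,M]^d$. We derive a contradiction in four steps.

\medskip\noindent\textit{Step 1: some coordinate never settles.}
Let
\[
I_k=\{i:\ U_{j,k}(i)>V_k(i)\text{ for all }j<k\}.
\]
If $I_k$ is empty, then $U_{j,k}=V_k$ for some $j<k$. Choose $l<j$ with $e_l=0$.
By (\ref{e:order}), for all $w\in[0,M]^d$,
\[
V_k\le U_{l,k}=G_{l+1,k}\bigl(G_l^0(M\one)\bigr)
\le G_{l+1,k}\bigl(G_l^1(w)\bigr)\le U_{l+1,k}\le U_{j,k}=V_k .
\]
So $G_{l+1,k}\circ G_l^1$ is constant, which has been excluded. Hence almost
surely every $I_k$ is nonempty.

\medskip\noindent\textit{Step 2: such coordinates move by translations.}
Let $i\in I_{k+1}$. Along some sequence $j\to-\infty$, the number
$U_{j,k+1}(i)=G_k^{e_k}(U_{j,k})(i)$ is given by one fixed expression from
(\ref{e:form}). This expression is not a constant, because $U_{j,k+1}(i)$ stays
strictly above its limit. Thus $U_{j,k+1}(i)=U_{j,k}(i')+s_t(\omega_k)$ along the
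sequence, for some $i'$ and $t$. Passing to the limit, and using the monotonicity
of $U_{j,k}$ in $j$, we obtain
\[
i'\in I_k,\qquad V_{k+1}(i)=V_k(i')+s_t(\omega_k).
\]
Choose the lexicographically first pair $(i',t)$ with these two properties, and
put $\varphi_k(i)=i'$.

The nonempty sets $\varphi_k\circ\cdots\circ\varphi_{k+n}(I_{k+n+1})$ decrease in
$n$, so they are eventually equal to a nonempty set $I_k^*$. Moreover,
$\varphi_k(I_{k+1}^*)=I_k^*$. Hence $|I_k^*|\le|I_{k+1}^*|$. The two sides have
the same law, so they are equal, and $\varphi_k:I^*_{k+1}\to I_k^*$ is almost
surely a bijection.

Given $(\omega,e)$, choose $i_1$ uniformly from $I_1^*$. Then
$i_0=\varphi_0(i_1)$ is uniform on $I_0^*$. Put $v_k=V_k(i_k)$ for $k=0,1$. Then
\begin{equation}\label{e:translate}
v_1=v_0+s_t(\omega_0),
\end{equation}
where $t$ is the index chosen with $\varphi_0(i_1)$. By construction,
$\bigl((\omega_{l+k},e_{l+k})_{l\in\mathbb{Z}},\,i_k,\,v_k\bigr)$ has the same law
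for $k=0$ and $k=1$. We refer to this as stationarity.

\medskip\noindent\textit{Step 3: $(\omega,i_k,v_k)$ determines every $e_l$ with
$l<k$.}
Suppose that $e_{l+1},\ldots,e_{k-1}$ have been recovered. Compute the $i_k$-th
coordinate of $G_{l+1,k}(G_l^0(M\one))$. If $e_l=0$, it equals $U_{l,k}(i_k)$,
which exceeds $v_k$ because $i_k\in I_k$. If $e_l=1$, it is at most $v_k$, by
(\ref{e:order}) and $V_k=G_{l+1,k}(G_l^1(V_l))$. Comparing it with $v_k$ therefore
recovers $e_l$.

\medskip\noindent\textit{Step 4: entropy.}
For $k=0,1$, let $\mathcal{G}_k$ be the $\sigma$-field generated by $\omega$ and
$(e_l)_{l\ge k}$, and let $\mathcal{F}_k$ be generated by $\mathcal{G}_k$ and
$i_k$. The variable $Y=(e_0,i_0,i_1,t)$ takes finitely many values. By Step 3,
$\mathcal{F}_k$ and $v_k$ determine all of $(\omega,e)$, and hence the bijection
$\varphi_0$. So they determine $Y$, both for $k=0$ and for $k=1$.

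Write $\Ent(\cdot\,|\,\cdot)$ for conditional Shannon entropy. Let $B$ be uniform
on $[0,1)$ and independent of everything else. For $\delta>0$ put
$N_k=\lfloor v_k/\delta+B\rfloor$, which takes finitely many values. By the chain
rule,
\begin{equation}\label{e:chain}
\Ent(N_k\,|\,\mathcal{F}_k,B)-\Ent(N_k\,|\,\mathcal{F}_k,B,Y)
=\Ent(Y\,|\,\mathcal{F}_k)-\Ent(Y\,|\,\mathcal{F}_k,B,N_k).
\end{equation}

The left side of (\ref{e:chain}) is the same for $k=0$ and $k=1$. For its first
term this is stationarity. For the second, note that $\mathcal{F}_k$ and $Y$
generate the same $\sigma$-field $\mathcal{H}$ for both values of $k$. By
(\ref{e:translate}), $s=v_1-v_0$ is $\mathcal{H}$-measurable. The fractional part
$B'$ of $B+s/\delta$ is again uniform and independent of $(\mathcal{H},v_0)$, and
given $\mathcal{H}$ it carries the same information as $B$. Since
$N_1=\lfloor v_0/\delta+B'\rfloor+\lfloor B+s/\delta\rfloor$, we get
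\[
\Ent(N_1\,|\,\mathcal{H},B)
=\Ent\bigl(\lfloor v_0/\delta+B'\rfloor\,\big|\,\mathcal{H},B'\bigr)
=\Ent(N_0\,|\,\mathcal{H},B).
\]

The last term of (\ref{e:chain}) tends to zero as $\delta\to0$. To see this, take
nested finite partitions of $[0,M]$ into intervals, with mesh tending to zero and
with cut points that are not atoms of $v_k$. By martingale convergence, $Y$ can
be predicted with arbitrarily small error probability from $\mathcal{F}_k$ and
the cell containing $v_k$ in a fine enough partition. For a fixed partition, that
cell can be predicted from $N_k$ with error probability tending to zero, because
$|\delta N_k-v_k|\le\delta$. Fano's inequality gives the claim.

It follows that $\Ent(Y|\mathcal{F}_0)=\Ent(Y|\mathcal{F}_1)$. By stationarity,
also $\Ent(i_0|\mathcal{G}_0)=\Ent(i_1|\mathcal{G}_1)$. Adding these two
equalities gives $\Ent(Y|\mathcal{G}_0)=\Ent(Y|\mathcal{G}_1)$. But $e_0$ is a
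component of $Y$ and is independent of $\mathcal{G}_1$, so
\[
\Ent(Y\,|\,\mathcal{G}_1)=\log2+\Ent(Y\,|\,\mathcal{G}_0).
\]
These entropies are finite, and we have a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:main}]
By Proposition~\ref{p:coal} we can fix $n$ with $\chi_n>0$. Let $R$ be the
smallest $r\ge1$ for which $\Phi_{D_r\cdots D_1}$ takes the same value at $\zero$
and $\theta\one$. By monotonicity and (\ref{e:descent}), the maps
$\Phi_{D_r\cdots D_1}$ with $r\ge R$ are all equal to one constant on
$[0,\theta]^d$.

Split the descents into consecutive groups of $\lceil n/L\rceil$. Read in order of
arrival, each group is an initial segment of an iid input and contains at least
$n$ customers. So each group is constant on the box with probability at least
$\chi_n$, independently of the other groups. Hence
$E(R)\le\lceil n/L\rceil/\chi_n$, and the algorithm stops almost surely. Let $\pi$
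be the law of its output.

Fix $w\in\mathbb{R}^d_+$, and choose $q$ with $w\le(\theta+qu)\one$. Run
(\ref{e:rec}) from $w$ through the last $k$ blocks of $\cdots D_2D_1H$. By
Lemma~\ref{l:past}, the result has the law of $\Phi_{kL}(w)$. For large $k$ these
blocks contain $D_{R+q}\cdots D_1H$. By (\ref{e:descent}), the state is then in
$[0,\theta]^d$ at the start of $D_R$, so the result equals the output of the
algorithm. Thus the law of $W_{kL}$ converges to $\pi$ in total variation from
every initial state, and hence from every initial distribution. Applying this
with the laws of $W_0,\ldots,W_{L-1}$ as initial distributions gives convergence
of the whole sequence. It follows that $\pi$ is stationary and that no other
distribution is.

It remains to bound the cost. Let $\ell_r$ be the number of blocks in
$D_r\cdots D_1$, and let $N$ be the final value of $r$. A test can fail only when
$r<R$, so the target $\ell$ never exceeds $2\ell_R$. Every descent has at least
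one block, and therefore $N\le2\ell_R$. Both $R$ and $N$ are stopping times for
$(D_r)$, so Wald's identity gives
\[
E(\ell_N)\le2E(N)\le4E(\ell_R)\le8E(R).
\]
The number of blocks at least doubles between tests, so Steps 2 and 3 together
cost $O(L\ell_N)$. With (\ref{e:headcost}), we obtain
\begin{equation}\label{e:cost}
E(\tau)=O\left(LC+LE(A^2)+\frac{n+L}{\chi_n}\right).
\end{equation}
This is finite if $E(\sigma^2)<\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:poly}]
Put $M=100\,\Gamma$ and $N=\lceil(700\,dM/h)^2\rceil$. Let $n_0$ be the smallest
multiple of $L$ that is at least $8N/\beta$, so that
$n_0=O(L+d^2\Gamma^2/(\beta h^2))$. By (\ref{e:cost}), it suffices to show that
$\chi_n\ge1/2$ for some $n=O(pn_0^2)$.

Let $[a,a+h]$ be the interval in the statement. The density
$\phi(t)=30t^2(1-t)^2$ on $[0,1]$, extended by zero, is continuously
differentiable. It satisfies $\phi\le2$ and $\int_0^1(\phi')^2/\phi=40$. We may
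thus generate each interarrival time, with probability $\beta/2$, as $a+h\Theta$
where $\Theta$ has density $\phi$, and otherwise from a residual law. Call the
times of the first kind \textit{smooth}.

Cut the input into \textit{windows} of $n_0$ customers. A window is \textit{good}
if it has more than $N$ smooth times. The mean number of smooth times is at least
$4N$, so by Chebyshev's inequality a window is good with probability at least
$0.99$.

Let $\underline W_j\le\overline W_j$ be the states after $j$ windows, starting
from $\zero$ and from $\theta\one$. By (\ref{e:dom}), $\|\overline W_j\|$ is at
most $\theta$ plus $u$ times the value of the chain $q\mapsto(q+A-1)^+$ started
from zero. By Kingman's bound \cite{King}, the mean of that chain never exceeds
$\Var(A)/(2(1-m))\le E(A^2)$. Hence
\begin{equation}\label{e:tight}
P(\|\overline W_j\|>M)\le0.01\qquad\text{for every }j.
\end{equation}

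\medskip\noindent\textit{Step 1: a shift inequality.}
Let $\psi(w)=\sum_i\min\{w(i),M\}$. Let $x$ be a word in which $N$ interarrival
times are independent and smooth and everything else is fixed. We claim that, for
all $w$ and all $\eta\ge0$,
\begin{equation}\label{e:shift}
E\bigl[\psi(\Phi_x(w+\eta\one))-\psi(\Phi_x(w))\bigr]\le0.01\,\eta .
\end{equation}
Form $x'$ by adding $\eta/N$ to each of these $N$ times. By
Lemma~\ref{l:basic}(a), $\Phi_{x'}(w+\eta\one)\le\Phi_x(w)$. So the left side of
(\ref{e:shift}) is at most $dM$ times the $L^1$ distance between the joint
densities of the $N$ times in $x$ and in $x'$. Differentiating along the shift
bounds this distance by
\[
\frac{\eta}{Nh}\,E\Bigl|\sum_{j=1}^N\frac{\phi'(\Theta_j)}{\phi(\Theta_j)}\Bigr|
\le\frac{\eta\sqrt{40N}}{Nh}\le\frac{7\eta}{h\sqrt N},
\]
since the summands are independent with mean zero and variance $40$. The choice
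of $N$ gives (\ref{e:shift}).

\medskip\noindent\textit{Step 2: the gap becomes exponentially small.}
The gap $g_j=\|\overline W_j-\underline W_j\|$ is nonincreasing, and
$g_0=\theta$. If $\|\overline W_j\|\le M$, then
$g_j\le\psi(\overline W_j)-\psi(\underline W_j)$. If window $j$ is good, condition
on everything except $N$ of its smooth times, and apply (\ref{e:shift}) with
$w=\underline W_{j-1}$ and $\eta=g_{j-1}$. By Markov's inequality and
(\ref{e:tight}),
\[
P(g_j>g_{j-1}/2)\le0.01+0.01+0.02=0.04 .
\]
Among $2k$ windows, the mean number in which the gap fails to halve is at most
$0.08k$. Another use of Markov's inequality gives, with $\eta=\theta2^{-k}$,
\begin{equation}\label{e:gap}
P(g_{2k}>\eta)\le0.08 .
\end{equation}

\medskip\noindent\textit{Step 3: a small gap closes exactly.}
Suppose that window $2k+1$ is good. Let $T^*$ be its first smooth time, and let
$x$ be the part of the window after the corresponding customer. Let $z$ be the
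value of $F_\zeta$ for that customer along the lower trajectory. Put
\[
f(t)=\psi\bigl(\Phi_x((z-t\one)^+)\bigr),\qquad \Delta=f(T^*-\eta)-f(T^*)\ge0.
\]
If $g_{2k}\le\eta$, then
$\psi(\overline W_{2k+1})-\psi(\underline W_{2k+1})\le\Delta$. The word $x$ has at
least $N$ smooth times, so (\ref{e:shift}) gives $P(\Delta\ge\eta)\le0.01$.

At every $t$, each coordinate of $(z-t\one)^+$ agrees with one of $d+1$ affine
functions of $t$ having slope $0$ or $-1$. By (\ref{e:term}), each further
customer replaces such a list of $\ell$ functions by a list of at most
$2^p\ell+1$. Including the constant $M$, the final list has at most
$\Lambda=(d+1)2^{(p+1)n_0}$ members. They have at most $\Lambda^2$ crossing
points. Between these points each of the $d$ summands of $f$, being continuous,
follows a single member of the list, so $f$ is affine with integer slope.

The list is independent of $T^*$, whose density is at most $2/h$. So
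$[T^*-\eta,T^*]$ contains a crossing point with probability at most
$2\eta\Lambda^2/h$. This is at most $0.01$ for
$k=\lceil\log_2(200\,\Gamma\Lambda^2/h)\rceil=O(pn_0)$. If the interval contains
no crossing point, then $\Delta$ is an integer multiple of $\eta$. Hence
$P(\Delta>0)\le0.02$, given that the window is good.

The two trajectories are equal after $2k+1$ windows if $g_{2k}\le\eta$, the last
window is good, $\Delta=0$ and $\|\overline W_{2k+1}\|\le M$. By (\ref{e:tight})
and (\ref{e:gap}), this has probability at least $0.88$. Take $n=(2k+1)n_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:msj}]
Write $L=\ell^2$. Define $\underline Z_n$ like $Z_n$, with the minimum coordinate
in place of the maximum. It is superadditive, so
$kE(\underline Z_\ell)\le E(Z_{k\ell})$ for every $k$, and hence
$E(\underline Z_\ell)\le\gamma\ell$. By (\ref{e:msj}), the range of the
coordinates of $F_{(\alpha,S)}(w)$ is at most the larger of $S$ and the range of
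the coordinates of $w$. Therefore
$Z_\ell-\underline Z_\ell\le\max_{j\le\ell}S_j$, and
\[
\gamma\ell\le E(Z_\ell)\le\gamma\ell+\sqrt{\ell E(S^2)} .
\]
For a block $\xi$, $Z(\xi)$ is at most a sum of $\ell$ independent copies of
$Z_\ell$, each with variance at most $\ell^2E(S^2)$. It follows that
\[
E\bigl[((Z(\xi)-\gamma L)^+)^2\bigr]\le2\ell^3E(S^2).
\]
Since $X=Z(\xi)-\theta+(\theta-T(\xi))^+$ and $\theta-\gamma L\ge2u$, inequality
(\ref{e:A}) gives $uA\le(Z(\xi)-\gamma L)^++(\theta-T(\xi))^+$. As $A$ is a
nonnegative integer,
\[
m\le E(A^2)\le\frac{4\ell^3E(S^2)+2\ell^2\Var(T)}{u^2}
\le\frac{16\,(E(S^2)+\Var(T))}{\ell\,\epsilon^2E(T)^2}\le\frac12 .
\]
So the parameters are admissible.

Each job raises the sum of the coordinates in (\ref{e:msj}) by at least $S$. Hence
$E(S)\le c\gamma\le cE(T)$. For Poisson arrivals $\Var(T)=E(T)^2$, and the bound
on $\sqrt L$ follows. Proposition~\ref{p:poly} applies with $d=c$, $p=1$, $h=E(T)$
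and $\beta=\exp(-1)$. Here $\Gamma\le3Lh$, and
$L^2E(S)/u\le2cL/\epsilon=O(cL^2)$. This gives $E(\tau)=O(c^4L^4)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Asm} S. Asmussen. \textit{Applied Probability and Queues}, 2nd ed.
Springer, 2003.

\bibitem{AGT} S. Asmussen, P. W. Glynn and H. Thorisson. Stationarity detection
in the initial transient problem. \textit{ACM TOMACS} \textbf{2} (1992).

\bibitem{BF95} F. Baccelli and S. Foss. On the saturation rule for the stability
of queues. \textit{J. Appl. Probab.} \textbf{32} (1995).

\bibitem{BF04} F. Baccelli and S. Foss. Moments and tails in monotone-separable
stochastic networks. \textit{Ann. Appl. Probab.} \textbf{14} (2004).

\bibitem{BOAM} F. Baccelli, D. Olliaro, M. Ajmone Marsan and A. Marin. The
multiserver-job stochastic recurrence equation for cloud computing performance
evaluation. arXiv:2601.20653 (2026).

\bibitem{BC} J. Blanchet and X. Chen. Perfect sampling of generalized Jackson
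networks. \textit{Math. Oper. Res.} \textbf{44} (2019).

\bibitem{BDP} J. Blanchet, J. Dong and Y. Pei. Perfect sampling of $GI/GI/c$
queues. \textit{Queueing Systems} \textbf{90} (2018).

\bibitem{BPS} J. Blanchet, Y. Pei and K. Sigman. Exact sampling for some
multi-dimensional queueing models with renewal input. \textit{Adv. Appl. Probab.}
\textbf{51} (2019).

\bibitem{BG} A. Bouillard and B. Gaujal. Backward coupling in Petri nets.
\textit{Proc. Valuetools} (2006).

\bibitem{CK} S. B. Connor and W. S. Kendall. Perfect simulation of $M/G/c$
queues. \textit{Adv. Appl. Probab.} \textbf{47} (2015).

\bibitem{DF} L. E. Dubins and D. A. Freedman. Invariant probabilities for certain
Markov processes. \textit{Ann. Math. Statist.} \textbf{37} (1966).

\bibitem{HB} M. Harchol-Balter. The multiserver job queueing model.
\textit{Queueing Systems} \textbf{100} (2022).

\bibitem{Hub} M. Huber. Nearly optimal Bernoulli factories for linear functions.
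\textit{Combin. Probab. Comput.} \textbf{25} (2016); arXiv:1308.1562.

\bibitem{KM} W. S. Kendall and J. M{\o}ller. Perfect simulation using dominating
processes on ordered spaces, with application to locally stable point processes.
\textit{Adv. Appl. Probab.} \textbf{32} (2000).

\bibitem{King} J. F. C. Kingman. Some inequalities for the queue $GI/G/1$.
\textit{Biometrika} \textbf{49} (1962).

\bibitem{Led} F. Ledrappier. Positivity of the exponent for stationary sequences
of matrices. In \textit{Lyapunov Exponents}, Lecture Notes in Math. 1186.
Springer, 1986.

\bibitem{Mai} J. Mairesse. Products of irreducible random matrices in the
$(\max,+)$ algebra. \textit{Adv. Appl. Probab.} \textbf{29} (1997).

\bibitem{Mer} G. Merlet. A central limit theorem for stochastic recursive
sequences of topical operators. \textit{Ann. Appl. Probab.} \textbf{17} (2007).

\bibitem{PW} J. G. Propp and D. B. Wilson. Exact sampling with coupled Markov
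chains and applications to statistical mechanics. \textit{Random Structures
Algorithms} \textbf{9} (1996).

\bibitem{Sig} K. Sigman. Exact simulation of the stationary distribution of the
FIFO $M/G/c$ queue: the general case for $\rho<c$. \textit{Queueing Systems}
\textbf{70} (2012).

\bibitem{Var} P. P. Varj\'u. Absolute continuity of Bernoulli convolutions for
algebraic parameters. \textit{J. Amer. Math. Soc.} \textbf{32} (2019).

\end{thebibliography}

\end{document}
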